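\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[T1]{fontenc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\simi}{sim}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
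\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\tphi}{\widetilde{\phi}}

\title{The Hiraga--Ichino--Ikeda conjecture for classical groups in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We establish the Hiraga--Ichino--Ikeda formula for formal degrees and Plancherel densities of all symplectic, special orthogonal and unitary groups over local fields of positive characteristic. Characteristic $2$ is allowed, the groups need not be quasi-split or tamely ramified, and the parameters are those of Genestier and Lafforgue. This removes the hypothesis on the characteristic from theorems of Beuzart-Plessis and of Ichino--Lapid--Mao. We lift a representation to a close $p$-adic field, and we identify the parameter of the lift from the zeros and poles of Plancherel densities on larger groups. The formal degree conjecture for the quasi-split similitude groups follows.
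\end{abstract}

\section{Introduction}

\subsection{The formal degree conjecture}

Let $F$ be a non-Archimedean local field with residue field of order $q$, and let $\psi$ be a nontrivial additive character of $F$. Let $G$ be a connected reductive group over $F$, which we identify with its group of points, and let $A_G$ be its maximal central split torus. The split form of $G$ over $\bZ$ carries an invariant volume form that is unique up to sign. Together with the $\psi$-self-dual measure on $F$, it defines a Haar measure $d_\psi g$ on $G$. We write $d_\psi(\pi)$ for the formal degree of a square-integrable representation $\pi$ with respect to the resulting measure on $G/A_G$.

Put $W'_F=W_F\times\SL_2(\bC)$. For an $L$-parameter $\phi:W'_F\to{}^LG$, let $S_\phi$ be the component group of its centralizer in $\widehat G$. Let $\Ad$ be the adjoint representation of ${}^LG$ on $\Lie(\widehat G)/\Lie(Z(\widehat G)^{W_F})$.

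\begin{conj}[Hiraga--Ichino--Ikeda \cite{HII}]\label{conj}
Let $\pi$ be square-integrable, with parameter $\phi$, and let $\rho_\pi$ be the representation that labels $\pi$ in its $L$-packet. Then
\[
d_\psi(\pi)=\frac{\deg\rho_\pi}{[X^*(A_G):X^*(G)]\,|S_\phi|}\,|\gamma(0,\Ad\circ\phi,\psi)|.
\]
\end{conj}

The denominator is also the order of the centralizer of $\phi$ in the dual group of $G/A_G$. For all groups in our theorems, $\rho_\pi$ is a character of the abelian group $S_\phi$. The conjecture then involves only $\phi$.

\subsection{Plancherel density}

By a \emph{classical group} we mean the symplectic, special orthogonal or unitary group of an arbitrary nondegenerate alternating, quadratic or Hermitian space. We exclude the split torus $\SO_2$, so that $A_G=1$.

Harish-Chandra's Plancherel formula reads $f(1)=\int\Theta_\pi(f)\mu_G(\pi)\,d\pi$, where $d\pi$ is an elementary measure on the tempered dual, recalled in \S\ref{S Planch}. For a classical group, the extension of Conjecture \ref{conj} to the continuous spectrum is the identity
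\begin{equation}\label{main}
\mu_G(\pi)=\frac{|\gamma^*(0,\Ad\circ\phi_\pi,\psi)|}{|S_{\phi_\pi}|}\qquad\text{for almost all tempered }\pi.
\end{equation}
Here $\gamma^*(0,\cdot,\psi)$ is the value at $s=0$ of $(1-q^{-s})^{-n}\gamma(s,\cdot,\psi)$, where $n$ is the order of vanishing of the gamma factor at $0$. A square-integrable $\pi$ is an atom of $d\pi$, and $\mu_G(\pi)=d_\psi(\pi)$.

Over fields of characteristic zero, \eqref{main} is the main theorem of Beuzart-Plessis \cite{BP25} for symplectic and even orthogonal groups. Unitary groups were treated in \cite{BP21}, and the formal degrees of odd orthogonal groups were computed by Ichino, Lapid and Mao \cite{ILM}.

\subsection{The main result}

From now on $F$ has characteristic $p>0$. Genestier and Lafforgue \cite{GL} attach to every irreducible representation $\pi$ of $G$ a semisimple parameter $\cL(\pi):W_F\to{}^LG$. For an $L$-parameter $\phi$, set
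\[
\phi^{\sss}(w)=\phi\big(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2})\big),\qquad w\in W_F.
\]
A parameter that is bounded modulo the center is determined up to conjugacy by $\phi^{\sss}$. Hence a tempered representation has at most one such parameter compatible with $\cL(\pi)$.

\begin{theo}\label{theo main}
Let $G$ be a classical group over a local field of any characteristic $p>0$.
\begin{enumerate}[(i)]
\item Every irreducible tempered representation $\pi$ of $G$ has a bounded $L$-parameter $\phi_\pi$ with $\phi_\pi^{\sss}=\cL(\pi)$. It is discrete if and only if $\pi$ is square-integrable.
\item The identity \eqref{main} holds. In particular, for every square-integrable $\pi$,
\[
d_\psi(\pi)=\frac{|\gamma(0,\Ad\circ\phi_\pi,\psi)|}{|S_{\phi_\pi}|}.
\]
\end{enumerate}
\end{theo}

Thus \eqref{main} holds for classical groups over every non-Archimedean local field. The existence of a bounded parameter in (i) goes back to Gan, Harris and Sawin \cite{GHS}, but we will not use their result. Theorem \ref{theo main} has the following consequence.

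\begin{theo}\label{theo sim}
Conjecture \ref{conj} holds, with the discrete parameter determined by $\cL(\pi)$, for
\begin{enumerate}[(i)]
\item the quasi-split similitude groups $\mathrm{GSp}_{2n}$, $\mathrm{GSO}_{2n}$ and $\mathrm{GU}_n$, for every $p$;
\item the group $\mathrm{GSpin}(V)$, when $p=2$ and $\SO(V)$ is any classical orthogonal group.
\end{enumerate}
\end{theo}

\subsection{Close fields and the comparison of parameters}

We use the method of close fields of Deligne \cite{Del} and Kazhdan \cite{Kaz}. Anantha Krishna B \cite{AK} has recently applied it to the formal degree conjecture for quasi-split groups over local function fields, and this is the closest earlier work. The method requires knowing that $L$-parameters are preserved when the field is changed. For classical groups of arbitrary rank, the only published result of this kind known to us is due to Ganapathy and Varma \cite{GV}. It concerns split groups, under restrictions on $p$ that exclude $p=2$. These restrictions come from a bound for the depth of a parameter in terms of the depth of the representation, which has to be uniform in the $p$-adic field.

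Our argument needs no such bound. We start from $\cL(\pi)$, whose depth is a fixed finite number, and choose the $p$-adic field afterwards. Let $\pi_e$ be the lift of $\pi$ to that field. We show that every irreducible constituent of the standard representation of $\cL(\pi)$ occurs, with the same multiplicity, in the semisimplified parameter of $\pi_e$. The two representations have the same dimension, so no other constituent can occur.

The multiplicities are read off from the zeros and poles of Plancherel densities of larger classical groups. The idea of recovering a parameter in this way appears in \cite{GS}, and Plancherel measures were combined with close fields in \cite{Gan15,GV}. In characteristic $p$ we locate these zeros and poles by a global argument (Section \ref{Sect global}). It is a variant of one by Gan and Lomel\'i \cite{GLo}, who follow Shahidi. Since we need only the divisor, a ramified twist disposes of all auxiliary places, whether or not the group is quasi-split there.

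The lift $\pi_e$ is constructed in Section \ref{Sect lift}. The underlying isomorphism of Hecke algebras is due to Kazhdan for split groups and to Ganapathy \cite{Gan22} in general. We give a proof along Kazhdan's lines, because we also need its compatibility with $d_\psi g$ and with parabolic induction. Our use of a Henselian ring that interpolates between the fields is close to \cite{LH2,BI}.

\subsection{Remark on other groups}

We do not prove Conjecture \ref{conj} in general. The method starts from the formula in characteristic zero, so it gives nothing by itself for quaternionic inner forms, for spin groups in odd characteristic or for exceptional groups. For $G_2$ over $p$-adic fields see \cite{Tak}, and for unipotent representations see \cite{FOS}. Through Theorem \ref{theo zero} below, our results depend on the endoscopic classification in the same way as those of \cite{BP25,BP21,ILM}.

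\section{Groups, measures, representations}

\subsection{Classical groups}\label{S groups}

Let $E=F$ in the symplectic and orthogonal cases, and let $E/F$ be a separable quadratic extension in the unitary case. Let $V$ be the $E$-vector space that defines $G=G(V)$, and let $\langle\cdot,\cdot\rangle$ be its sesquilinear form. In the orthogonal case this is the polar form of a quadratic form $Q$. If $p=2$ and $V$ is quadratic of odd dimension, nondegeneracy means that the radical is a line on which $Q$ is nonzero. We call $x\in V$ \emph{singular} if $Q(x)=0$ in the orthogonal case, and if $\langle x,x\rangle=0$ otherwise.

Write $V=\mathbb{H}^r\perp V_0$, where $\mathbb H$ is a hyperbolic plane and $V_0$ has no nonzero singular vector. This fixes a minimal parabolic subgroup $P_0=M_0U_0$, with $M_0=(E^\times)^r\times G(V_0)$. Every standard Levi subgroup is a product of groups $\GL_n(E)$ and of a classical group, which may be trivial.

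We use the form of ${}^LG$ given by the splitting field of the quasi-split inner form of $G$. A parameter $\phi$ of $G$ has a standard representation $\Std(\phi)$ of $W'_E$, whose dimension depends only on $G$. By \cite[Theorem 8.1]{GGP}, $\Std(\phi)$ determines $\phi$ up to conjugacy and, in the even orthogonal case, up to the outer automorphism. That automorphism changes neither $\Ad\circ\phi$ nor $|S_\phi|$.

\subsection{Plancherel densities and intertwining operators}\label{S Planch}

In this subsection the reductive group $G$ and the local field are arbitrary. Let $P=MU$ be a parabolic subgroup and put $\cA_M^*=X^*(M)\otimes\mathbb R$. For an irreducible representation $\sigma$ of $M$ and $\lambda\in\cA^*_{M,\bC}$, let $\sigma_\lambda$ be the corresponding unramified twist and $\rI_P^G(\sigma_\lambda)$ its normalized induction.

Suppose $\sigma$ is square-integrable. Near almost every point of $i\cA_M^*$, the map $\lambda\mapsto\rI_P^G(\sigma_\lambda)$ is an injection into the tempered dual. There $d\pi$ is the image of the Haar measure $d\lambda$ for which $\frac{2\pi i}{\log q}X^*(M)$ has covolume $1$. This is the normalization of \cite{BP25}. Characters are always taken with respect to $d_\psi g$.

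For any irreducible $\sigma$, the composite $J_{P|\overline P}(\sigma_\lambda)J_{\overline P|P}(\sigma_\lambda)$ of the standard intertwining operators is a scalar $j(\sigma_\lambda)$. It is a nonzero rational function of the unramified character. We use three facts about it, for which see \cite[\S\S IV.3, VIII.1]{Wal} and \cite[\S1]{Hei}.
\begin{enumerate}[(J1)]
\item If $\sigma$ is square-integrable, then $\mu_G(\rI_P^G(\sigma_\lambda))$ is a constant multiple of $j(\sigma_\lambda)^{-1}$ on $i\cA_M^*$.
\item Let $(L,\sigma_0)$ be the cuspidal support of $\sigma$. Up to a constant, $j(\sigma_\lambda)=\prod_\alpha j_\alpha(\sigma_{0,\lambda})$. Here $\alpha$ runs over the reduced roots of $A_L$ in $U$, and $j_\alpha$ is the function $j$ for $L$ as a maximal Levi subgroup of the Levi subgroup $L_\alpha$ attached to $\alpha$.
\item If $M$ is maximal and $\sigma$ is supercuspidal, then $j(\sigma_\lambda)$ is constant unless some element of $\mathrm{Norm}_G(M)\smallsetminus M$ sends $\sigma$ to an unramified twist of itself.
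\end{enumerate}

\subsection{Semisimple parameters}

Fix $\ell\neq p$ and an isomorphism $\overline{\mathbb Q}_\ell\simeq\bC$. The map $\cL$ agrees with that of Fargues and Scholze by \cite{LH1}. It has the following properties; see \cite{GL}, \cite{Laf} and \cite[Theorem I.9.6]{FS}.
\begin{enumerate}[(L1)]
\item It is compatible with products, with twists by characters, and with pullback along morphisms that induce an isomorphism of adjoint groups. For $\GL_n(E)$ it is the semisimplification of the local Langlands correspondence.
\item If $\pi$ is a subquotient of $\rI_P^G(\sigma)$, then $\cL(\pi)$ is the composite of $\cL(\sigma)$ with ${}^LM\to{}^LG$.
\item Let $\Sigma$ be a cuspidal automorphic representation of a reductive group over a global function field, with central character of finite order. There is a global $\ell$-adic parameter whose restriction at each place $v$ has semisimplification $\cL(\Sigma_v)$. Outside a finite set of places it is unramified and matches the Satake parameters of $\Sigma$.
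\end{enumerate}
We will also use that the gamma factor of a representation $\phi$ of $W'_F$ has the same zeros and poles as that of $\phi^{\sss}$.

\subsection{Characteristic zero}

The local Langlands correspondence for $p$-adic classical groups is constructed in \cite{Art,Mok,KMSW,MR,Ish}. In the even orthogonal case the parameters are defined up to the outer automorphism.

\begin{theo}[\cite{BP25,BP21,ILM}]\label{theo zero}
Let $G'$ be a classical group over a finite extension of $\mathbb Q_p$. Its square-integrable representations have discrete parameters. If $\sigma$ is a square-integrable representation of a Levi subgroup, the constituents of the induced representation have the parameter obtained from that of $\sigma$. With these parameters, \eqref{main} holds for $G'$.
\end{theo}

For odd orthogonal groups, \cite{ILM} gives the formal degrees. The formula on the continuous spectrum then follows from the case of $\GL_n$ and from Langlands' normalization of intertwining operators, which is proved in \cite{Art,Ish}.

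\section{Lifting to characteristic zero}\label{Sect lift}

In this section $G$ may be any product of a classical group and of groups $\GL_n(E)$.

\subsection{A Henselian ring with residue field $F$}

Write $F=k((t))$. For $e\geq1$, let $F_e$ be the field obtained from $W(k)[1/p]$ by adjoining an element $t_e$ with $t_e^e=p$. Then $\cO_{F_e}/t_e^n=\cO_F/t^n$ for $n\leq e$. Fix a nonprincipal ultrafilter on the positive integers. We say that a property holds \emph{for most $e$} if it holds on a member of the ultrafilter. Finitely many such properties hold simultaneously for infinitely many $e$.

Let $\bF$ be the ultraproduct of the fields $F_e$. Let $R\subset\bF$ consist of the classes of sequences whose valuations are bounded below. It is a localization of the ultraproduct of the rings $\cO_{F_e}$, so it is a Henselian valuation ring. Its maximal ideal $\mathfrak m$ consists of the sequences whose valuations tend to infinity along the ultrafilter. For each $n$, a sequence of integral elements is constant modulo $t_e^n$ for most $e$. This gives an identification $R/\mathfrak m=F$.

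If $E\ne F$, present $\cO_E$ by an Eisenstein or an unramified polynomial and lift its coefficients. We get quadratic extensions $E_e/F_e$ and an \'etale $R$-algebra $R_E$, which is the ring of bounded elements in the ultraproduct of the $E_e$. Lift a uniformizer $\varpi$ of $E$ to uniformizers $\varpi_e$ of $E_e$. If $E=F$, put $R_E=R$, $\varpi=t$ and $\varpi_e=t_e$.

Lifting the coefficients of the form on $V_0$ gives a free $R_E$-module $\cV=\mathbb H^r\perp\cV_0$. We obtain a reductive group scheme $\cG\subset\GL_N$ over $R$ with special fiber $G$; see \cite[Appendix C]{Con} for orthogonal groups when $p=2$. The standard parabolic and Levi subgroups lift as well, and we keep their names. The group $\cG(\bF)$ is the ultraproduct of groups $G_e$ of the same kind over $F_e$. For most $e$ the Witt index is still $r$, since a primitive singular vector of $\cV_0$ would reduce to a nonzero singular vector of $V_0$.

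By Hensel's lemma the reduction map $\cG(R)\to G$ is surjective. We write $(g_e)$ for a lift of $g\in G$. The preimage of $G\cap(1+t^mM_N(\cO_F))$ is the ultraproduct of the analogous subgroups of $G_e$. Hence the preimage of any compact open subset $\Omega\subset G$ is an ultraproduct of compact open subsets $\Omega_e\subset G_e$. Taking preimages commutes with products, inverses and Boolean operations. By \L o\'s's theorem we obtain:
\begin{itemize}
\item[$(*)$] An equality or inclusion between sets built by these operations from finitely many compact open subsets $\Omega$ of $G$ also holds for the $\Omega_e$, for most $e$.
\end{itemize}
In particular $(*)$ applies to indices of subgroups and to any finite set of structure constants of a Hecke algebra.

\subsection{Measures}

Replacing $\psi$ by $\psi(a\,\cdot)$ multiplies both sides of \eqref{main} by $|a|^{-\dim G/2}$. We may therefore assume that the self-dual measure gives $\cO_F$ volume $1$. We choose characters $\psi_e$ of $F_e$ with the same property.

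\begin{lem}\label{lem vol}
If $K\subset G$ is a compact open subgroup, then $\vol(K_e,d_{\psi_e}g)=\vol(K,d_\psi g)$ for most $e$.
\end{lem}

\begin{proof}
The volume form $\omega$ of the split group over $\bZ$ is preserved up to sign by all automorphisms. So $\omega^{\otimes2}$ descends to a nowhere vanishing section on $\cG$, which defines the measures on both $G$ and $G_e$. Choose \'etale coordinates $x=(x_1,\dots,x_d)$ on an open neighborhood of the identity in $\cG$. Write $\omega^{\otimes2}=f\cdot(dx_1\wedge\dots\wedge dx_d)^{\otimes2}$, with $f$ invertible.

By $(*)$ we may shrink $K$. We may thus assume that $x$ maps $K$ bijectively onto a compact open set $B\subset F^d$, and that $|f|$ is a constant $c$ on $K$. By Hensel's lemma, $x$ maps the preimage of $K$ in $\cG(R)$ bijectively onto the preimage of $B$ in $R^d$. Hence, for most $e$, it maps $K_e$ bijectively onto a union of balls with the same volume as $B$, and $|f|=c$ on $K_e$. Both volumes equal $c^{1/2}\vol(B)$.
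\end{proof}

\subsection{Hecke algebras}

Let $\Lambda\subset M_0$ be the central subgroup generated by $\varpi$ in each factor $E^\times$, and let $\Lambda^+$ be its finitely generated monoid of dominant elements. Through $\varpi_e$ we regard $\Lambda$ as a subgroup of $G_e$ too. Let $K^0$ be a special maximal compact subgroup in good position relative to $M_0$. We have $G=K^0\Lambda^+K^0$, and $G=PK^0$ for every parabolic subgroup $P\supset M_0$. The following lemma is proved in the appendix.

\begin{lem}\label{lem Cartan}
For most $e$ we have $G_e=K^0_e\Lambda^+K^0_e$.
\end{lem}

Call an open normal subgroup $K\subset K^0$ \emph{good} if $K=(K\cap\overline U)(K\cap M)(K\cap U)$ for every standard $P=MU$, and if
\[
a(K\cap U_0)a^{-1}\subset K,\qquad a^{-1}(K\cap\overline U_0)a\subset K\qquad(a\in\Lambda^+).
\]
There are arbitrarily small good subgroups \cite[\S2.1]{BD}. If $K$ is good, then $K_e$ has the same properties for most $e$. Indeed, the factorization lifts because the big cell is open in $\cG$ and $R$ is local, and the inclusions need only be checked on generators of $\Lambda^+$.

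For a compact open subgroup $K$, let $\cH(G,K)$ be the algebra of compactly supported $K$-biinvariant measures. Let $h_g$ be the biinvariant probability measure on $KgK$. The algebra has the antilinear involution $h_g^*=h_{g^{-1}}$ and the trace $T(h)=h(K)$.

\begin{prop}\label{prop Hecke}
For most $e$ there are isomorphisms $\iota_e:\cH(G,K)\to\cH(G_e,K_e)$ that preserve the involution and the trace, and such that for each $g\in G$ we have $\iota_e(h_g)=h_{g_e}$ for most $e$.
\end{prop}

\begin{proof}
The algebra $\cH(G,K)$ is cut out by an idempotent in the algebra of any smaller subgroup, so we may assume that $K$ is good. In both $G$ and $G_e$ we then have
\[
h_ah_{a'}=h_{aa'},\qquad h_{xay}=h_xh_ah_y
\]
for $a,a'\in\Lambda^+$ and $x,y\in K^0/K=K^0_e/K_e$. By Lemma \ref{lem Cartan}, both algebras are generated by the $h_x$ and by the $h_a$ with $a$ in a fixed finite generating set of $\Lambda^+$.

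The algebra $\cH(G,K)$ is finite over a finitely generated central subalgebra \cite{BD}, so it is finitely presented. By $(*)$, a finite set of defining relations holds in $\cH(G_e,K_e)$ for most $e$. This gives a surjective morphism $\iota_e$ with $\iota_e(h_{xay})=h_{x_eay_e}$ for all $x,a,y$. The last assertion of the proposition follows. For most $e$, $\iota_e$ respects the involution on the generators, and hence everywhere.

In both groups, $xay$ lies in the small subgroup exactly when $a=1$ and $xy=1$ in $K^0/K$. Thus $\iota_e$ preserves $T$. Since $T(h^*h)>0$ for $h\neq0$, it is injective.
\end{proof}

As $\cH(G,K)$ is finitely generated, the last property in the proposition determines $\iota_e$ for most $e$. Let $\pi$ be irreducible with $\pi^K\neq0$. We define $\pi_e$ to be the irreducible representation of $G_e$ such that $\pi_e^{K_e}\simeq\pi^K$ through $\iota_e$. By the uniqueness of $\iota_e$, and always for most $e$, this construction is independent of $K$ and commutes with exterior tensor products and with automorphisms of $\cG$.

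\subsection{Comparison of Plancherel densities}

\begin{prop}\label{prop Planch}
Let $P=MU$ be standard and let $\sigma$ be a square-integrable representation of $M$. For most $e$, the representation $\sigma_e$ is square-integrable and
\[
\mu_G(\rI_P^G(\sigma_\lambda))=\mu_{G_e}(\rI_{P_e}^{G_e}(\sigma_{e,\lambda}))\qquad\text{for all }\lambda\in i\cA_M^*.
\]
\end{prop}

\begin{proof}
Choose a good $K$ such that $\sigma$ has a nonzero vector fixed by $K_M=K\cap M$. For $\nu\in X^*(M)=X^*(M_e)$ and $m\in M$, we have $|\nu(m)|=|\nu(m_e)|$ for most $e$. Applying this to generators of $X^*(M)$ and of $\cH(M,K_M)$, we find that for most $e$ the equality $(\sigma_\lambda)_e=\sigma_{e,\lambda}$ holds for all $\lambda$.

The tempered representations with $K$-fixed vectors form the spectrum of the $C^*$-algebra obtained by letting $\cH(G,K)$ act on its completion for the norm $T(h^*h)^{1/2}$. On this spectrum, $\vol(K)\mu_G(\pi)d\pi$ is the unique measure that decomposes $T$ into irreducible characters; see \cite{BHK}. By Lemma \ref{lem vol} and Proposition \ref{prop Hecke}, the map $\pi\mapsto\pi_e$ therefore preserves temperedness and the Plancherel measure. The same holds for $M$. A tempered representation of $M$ is square-integrable exactly when its orbit under $i\cA_M^*$ has positive Plancherel measure. So $\sigma_e$ is square-integrable.

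It remains to show that, for most $e$ and all $\lambda$, the modules $\rI_P^G(\sigma_\lambda)^K$ and $\rI_{P_e}^{G_e}(\sigma_{e,\lambda})^{K_e}$ correspond under $\iota_e$. The two densities then agree for almost all $\lambda$ by the definition of $d\pi$, and everywhere by continuity.

Write $G=\bigsqcup_iPx_iK$ with $x_i\in K^0$. The scheme $P\backslash\cG$ is proper, and its points over the local ring $R$ lift to $\cG(R)$. Hence $\cG(\bF)=P(\bF)\cG(R)$. Since also $P(\bF)\cap\cG(R)=P(R)$, we get $G_e=\bigsqcup_iP_ex_{i,e}K_e$ for most $e$. Evaluation at the $x_i$, respectively the $x_{i,e}$, identifies both modules with $\bigoplus_i\sigma^{K_M}$.

Let $h_g$ be one of finitely many generators of $\cH(G,K)$. Write $KgK=\bigsqcup_{l=1}^ng_lK$ and $x_ig_l\in m_{il}Ux_{i(l)}K$, with $m_{il}\in M$. For $f\in\rI_P^G(\sigma_\lambda)^K$ we have
\[
(h_gf)(x_i)=\frac1n\sum_l\delta_P(m_{il})^{1/2}\,\sigma_\lambda(h_{m_{il}})f(x_{i(l)}).
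\]
These finitely many decompositions lift to $\cG(R)$ and do not depend on $\lambda$. So for most $e$ the same formula describes the action of $h_{g_e}$.
\end{proof}

\section{Intertwining operators and semisimple parameters}\label{Sect global}

\begin{prop}\label{prop j}
Let $P=MU$ be a standard parabolic subgroup of a classical group $G$ over $F$, and let $r_M$ be the adjoint representation of ${}^LM$ on $\Lie(\widehat G)/\Lie(\widehat M)$. For every irreducible representation $\sigma$ of $M$, the function
\[
\lambda\mapsto j(\sigma_\lambda)\,\gamma(0,r_M\circ\cL(\sigma_\lambda),\psi)
\]
has no zero and no pole on $\cA^*_{M,\bC}$.
\end{prop}

\begin{proof}
We allow $G$ to be a Levi subgroup of a classical group. By (J2) and (L2), both factors are products over the roots $\alpha$ of (J2) of the analogous factors for $L\subset L_\alpha$. So we may assume that $M$ is maximal and $\sigma$ is supercuspidal. Let $\nu\in X^*(M)$ be the determinant of the action on $\Lie(U)$. Both factors are invariant under $\cA^*_{G,\bC}$, so it suffices to consider the twists $\sigma\otimes|\nu|^s$.

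Let $\dot F=k(t)$, and let $v_0$ be the place with completion $F$. Separable quadratic extensions of $F$ come from $\dot F$ by Krasner's lemma. By the classification of anisotropic forms, a scalar multiple of the form on $V_0$ is defined over $\dot F$. Hence $G$, $P$ and $M$ are defined over $\dot F$. The method of Poincar\'e series \cite[Theorem 1.1]{GLo} gives a cuspidal automorphic representation $\Sigma$ of $M$, with central character of finite order, such that $\Sigma_{v_0}$ is an unramified twist of $\sigma$. Fix a global additive character. Let $S\ni v_0$ be a finite set of places outside which all these data, and the parameter given by (L3), are unramified.

Let $\eta$ be a Hecke character of finite order that is unramified at $v_0$ and outside $S$. Put $\Sigma_s=\Sigma\otimes(\eta|\cdot|^s)\circ\nu$, and let $\varrho_s$ be the corresponding twist of the global parameter. Let $j_v(s)$ and $\gamma_v(s)$ be the two factors of the proposition for $\Sigma_{s,v}$.

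The composite of the global intertwining operators from $P$ to $\overline P$ and back is the identity \cite[IV.1.10]{MW}. Apply the Gindikin--Karpelevich formula to each of the two operators at the places outside $S$. We find that
\[
\frac{L^S(0,r_M\circ\varrho_s)}{L^S(1,r_M\circ\varrho_s)}\prod_{v\in S}j_v(s)
\]
is a nonzero constant. Here the partial $L$-functions are rational functions of $q^{-s}$. Since $r_M$ is self-dual, Grothendieck's functional equation, the product formula \cite{Lau} and (L3) show that the first factor is $\prod_{v\in S}\gamma_v(s)$, up to a monomial in $q^{-s}$. Therefore $\prod_{v\in S}j_v(s)\gamma_v(s)$ has no zero and no pole.

We claim that for $v\in S\smallsetminus\{v_0\}$, both $j_v$ and $\gamma_v$ are monomials as soon as $\eta_v|_{\cO_v^\times}$ has large enough order. The cocharacter of $Z(\widehat M)$ dual to $\nu$ acts on $r_M$ with nonzero weights. So $r_M\circ\cL(\Sigma_{s,v})$ has no inertia invariants when the order is large, which proves the claim for $\gamma_v$.

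For $j_v$, let $(L,\sigma_0)$ be the cuspidal support of $\Sigma_v$, and let $\omega$ be the central character of $\sigma_0$. Suppose that a factor $j_\alpha$ in (J2) is not constant. By (J3), the reflection $w$ attached to $\alpha$ satisfies
\[
\eta_v\circ(\nu/w\nu)=w\omega/\omega
\]
on the maximal compact subgroup of $A_L$. The algebraic character $\nu/w\nu$ of $A_L$ is nontrivial, because $\langle\nu,\alpha^\vee\rangle>0$. This bounds the order of $\eta_v|_{\cO_v^\times}$, and the claim follows.

Each $\cO_v^\times$ has characters of arbitrarily large $p$-power order, and these are trivial on $k^\times$. Choose such characters at the places of $S\smallsetminus\{v_0\}$, and the trivial character elsewhere. Their product extends from $(\prod_v\cO_v^\times)/k^\times$ to a Hecke character $\eta$ of finite order. For this $\eta$, we conclude that $j_{v_0}(s)\gamma_{v_0}(s)$ has no zero and no pole.
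\end{proof}

\section{Parameters and Plancherel densities}

\subsection{Close fields on the Galois side}\label{S Del}

Let $I_F^l$ be the ramification subgroups in the upper numbering. For $e\geq l$, Deligne \cite[\S3]{Del} constructs an isomorphism $W_F/I_F^l\simeq W_{F_e}/I_{F_e}^l$. It respects the norm character, the ramification filtration and class field theory. For $l$ large and most $e$, it matches a given separable quadratic extension with its lift, and it restricts to Deligne's isomorphism for that extension. This applies to $E$ and to the field used to define ${}^LG$, so that ${}^LG={}^LG_e$.

We write $\phi\mapsto D(\phi)$ for the resulting bijection between parameters, or representations, that are trivial on $I^l$. It preserves centralizers, $L$-factors and Artin conductors. For a bounded representation of conductor $a$, and our additive characters, $|\epsilon(0,\cdot,\psi)|=q^{a/2}$. Hence \emph{$D$ preserves the right-hand side of \eqref{main}}.

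For $\GL_n(E)$ and a principal congruence subgroup, the formula $\iota_e(h_{xay})=h_{x_eay_e}$ shows that $\iota_e$ is Kazhdan's isomorphism. The local Langlands correspondence for $\GL_n$ is compatible with the isomorphisms of Deligne and Kazhdan, provided that the fields are close enough in terms of $n$ and the level; see \cite[\S6]{ABPS} or \cite{Gan15}. Thus, if $\tau$ is an irreducible representation of $\GL_n(E)$, then for $l$ large and most $e$,
\begin{equation}\label{eq GL}
\phi_{\tau_e}=D(\phi_\tau).
\end{equation}

\subsection{Comparison of parameters}

\begin{prop}\label{prop par}
Let $\pi$ be a square-integrable representation of a classical group $G$ over $F$. There is a discrete parameter $\phi_\pi$ with $\phi_\pi^{\sss}=\cL(\pi)$. For $l$ large and most $e$, we have $\Std(\phi_{\pi_e})=D(\Std(\phi_\pi))$.
\end{prop}

\begin{proof}
We may assume that $G\neq1$. Consider the semisimple representations
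\[
\Phi=\Std(\cL(\pi)),\qquad \Phi_e=\Std(\phi_{\pi_e}^{\sss}).
\]
Choose finitely many bounded irreducible representations $\rho$ of $W_E$ such that every constituent of $\Phi$ has the form $\rho|\cdot|^s$ with $s\in\bC$. We take $l$ large in terms of these representations.

Fix such a $\rho$, of dimension $n$, and let $\tau$ be the corresponding unitary supercuspidal representation of $\GL_n(E)$. The group $M=\GL_n(E)\times G$ is a maximal Levi subgroup of $G(\mathbb H^n\perp V)$. Put $\sigma_s=\tau|\det|^s\boxtimes\pi$. We have $r_M=r^+\oplus(r^+)^\vee$, where for a parameter $\phi$ of $G$
\[
r^+\circ(\rho|\cdot|^s,\phi)=\Ind_E^F\big(\rho|\cdot|^s\otimes\Std(\phi)^\vee\big)\oplus r_2(\rho)|\cdot|^{2s}.
\]
Here $r_2$ is the exterior square, the symmetric square or an Asai representation, according to the type of $G$.

For most $e$, the following four rational functions of $q^{-s}$ have the same divisor:
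\[
\gamma(0,r_M\circ\cL(\sigma_s),\psi),\quad j(\sigma_s)^{-1},\quad j(\sigma_{e,s})^{-1},\quad\gamma\big(0,r_M\circ(D(\rho)|\cdot|^s,\phi_{\pi_e}),\psi_e\big).
\]
For the first two this is Proposition \ref{prop j}. For the middle two it follows from Proposition \ref{prop Planch} and (J1). For the last two, Theorem \ref{theo zero}, (J1) and \eqref{eq GL} show that on the imaginary axis $j(\sigma_{e,s})^{-1}$ is a constant multiple of the absolute value of the gamma factor. On that axis the gamma factors of $r^+$ and $(r^+)^\vee$ are complex conjugates up to a fixed sign, so the absolute value can be dropped.

The contributions of $r_2$ to the first and last functions have the same divisor, because $D$ preserves $L$-factors. It follows that
\begin{equation}\label{eq RS}
\gamma(s,\rho\otimes\Phi^\vee)\,\gamma(-s,\rho^\vee\otimes\Phi)
\end{equation}
has the same divisor as its analogue for $D(\rho)$ and $\Phi_e$. We omit the additive characters, which do not affect divisors.

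Let $m(s)$ be the multiplicity of $\rho|\cdot|^s$ in $\Phi$, and $m_e(s)$ that of $D(\rho)|\cdot|^s$ in $\Phi_e$. The two factors of \eqref{eq RS} have orders $m(s)-m(s-1)$ and $m(s)-m(s+1)$ at $s$. Thus $u=m-m_e$ satisfies
\[
2u(s)-u(s-1)-u(s+1)=0\qquad(s\in\bC).
\]
On each coset $s+\bZ$, the function $u$ is therefore affine. It also has finite support there, so $u=0$.

This holds for each of the finitely many $\rho$, so $D(\Phi)$ is a direct summand of $\Phi_e$ for most $e$. The dimensions agree, and hence $\Phi_e=D(\Phi)$.

A parameter and its semisimplification agree on inertia, so $\phi_{\pi_e}$ is trivial on $I_{F_e}^l$. Therefore $\phi_{\pi_e}=D(\phi)$ for a discrete parameter $\phi$ of $G$ with $\Std(\phi^{\sss})=\Phi$. By \S\ref{S groups}, after applying the outer automorphism if necessary, $\phi^{\sss}$ is conjugate to $\cL(\pi)$. This condition determines $\phi$ independently of $e$, and we take $\phi_\pi=\phi$.
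\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{theo main}]
A tempered representation $\pi$ is a constituent of some $\rI_P^G(\sigma)$, where $P=MU$ is standard and $\sigma=\tau_1\boxtimes\dots\boxtimes\tau_b\boxtimes\pi_0$ is square-integrable. Here the $\tau_i$ are representations of general linear groups and $\pi_0$ is a representation of a classical group. Let $\phi_\sigma=(\phi_{\tau_1},\dots,\phi_{\tau_b},\phi_{\pi_0})$, with $\phi_{\pi_0}$ given by Proposition \ref{prop par}, and let $\phi_\pi$ be its composite with ${}^LM\to{}^LG$. This parameter is bounded, and $\phi_\pi^{\sss}=\cL(\pi)$ by (L1) and (L2). It is discrete exactly when $M=G$. This proves (i).

Choose $l$ and $e$ such that Proposition \ref{prop Planch} holds for $\sigma$, Proposition \ref{prop par} holds for $\pi_0$, and \eqref{eq GL} holds for every $\tau_i$. For $\lambda\in i\cA_M^*$, let $\phi_\lambda$ be the parameter of $G$ attached to $\sigma_\lambda$ as above. Since $D$ commutes with unramified twists, the parameter of $\rI_{P_e}^{G_e}(\sigma_{e,\lambda})$ is $D(\phi_\lambda)$, up to the outer automorphism. By Proposition \ref{prop Planch}, Theorem \ref{theo zero} and \S\ref{S Del}, for almost all $\lambda$,
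\[
\mu_G(\rI_P^G(\sigma_\lambda))=\mu_{G_e}(\rI_{P_e}^{G_e}(\sigma_{e,\lambda}))=\frac{|\gamma^*(0,\Ad\circ D(\phi_\lambda),\psi_e)|}{|S_{D(\phi_\lambda)}|}=\frac{|\gamma^*(0,\Ad\circ\phi_\lambda,\psi)|}{|S_{\phi_\lambda}|}.
\]
The tempered dual is a countable union of such families, so (ii) follows.
\end{proof}

\subsection{Similitude groups}

\begin{proof}[Proof of Theorem \ref{theo sim}]
(i) Let $\tG$ be the similitude group, $\simi:\tG\to\mathbb G_m$ its similitude character, and $G$ the kernel, which is a classical group. We have $A_{\tG}=\mathbb G_m$ and $\simi(z)=z^2$ on it, so $[X^*(A_{\tG}):X^*(\tG)]=2$. Let $C=\simi(\tG(F))$, an open subgroup of $F^\times$. The $\psi$-measures are compatible with the exact sequence $1\to G\to\tG\to\mathbb G_m\to1$. Hence, for a nonnegative function $f$,
\begin{equation}\label{eq Fubini}
\int_{\tG/A_{\tG}}f=\int_{C/F^{\times2}}\int_Gf(gg_c)\,d_\psi g\,dc,\qquad \simi(g_c)=c.
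\end{equation}
Here $dc$ is the Haar measure on the compact group $F^\times/F^{\times2}$ such that $\int\!\int\varphi(cz^2)\,d_\psi z\,dc=\int\varphi(z)\,d_\psi z$. Taking for $\varphi$ the characteristic function of $\cO_F^\times\cup t\cO_F^\times$ shows that $dc$ has total mass $2$. This holds also when $p=2$.

Let $\tpi$ be a square-integrable representation of $\tG$. Its restriction to $G$ is a finite direct sum \cite{Hen}. It consists of the $\kappa$ distinct conjugates of an irreducible representation $\pi$, each with the same multiplicity $m$. By \eqref{eq Fubini}, $\pi$ is square-integrable. Put $\phi=\phi_\pi$. By (L1), $\cL(\tpi)$ lifts $\phi^{\sss}$. Lifting also $\phi|_{\SL_2(\bC)}$, we get a discrete parameter $\tphi$ above $\phi$ with $\tphi^{\sss}=\cL(\tpi)$ and $\Ad\circ\tphi=\Ad\circ\phi$.

The dual group of $\tG$ is a central extension of $\widehat G$ by $\bC^\times$. For $a\in S_\phi$, the commutator of a lift of $a$ with $\tphi$ is a character $\chi_a$ of $W_F$, or equivalently of $F^\times$. It depends only on $a$ and $\phi$. Let $X=\{\chi_a:a\in S_\phi\}$. Then $X$ is the group of characters $\chi$ such that $\tphi\otimes\chi$ is conjugate to $\tphi$, and $|S_{\tphi}|=|S_\phi|/|X|$.

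We claim that $m=1$ and $\kappa[F^\times:C]=|X|$. Decompose $\End_G(\tpi)$ under the action of $C/F^{\times2}$. Its dimension $\kappa m^2$ is the number of characters of $C$ that fix $\tpi$. By (L1), every extension of such a character to $F^\times$ lies in $X$. Hence
\[
\kappa m^2[F^\times:C]\leq|X|.
\]
Conversely, let $g\in\tG$ fix $\pi$, and lift it to a similitude $(g_e)$ of $\cV$. Then $g_e$ fixes $\pi_e$ for most $e$. For a quasi-split $p$-adic classical group, conjugation by $g_e$ multiplies the character that labels $\pi_e$ by $a\mapsto\chi_a(\simi g_e)$. This is a consequence of the endoscopic character relations; see \cite[\S9]{GGP} and \cite[\S3]{Kal}. By Proposition \ref{prop par} and the compatibility of $D$ with class field theory, $\chi_a(\simi g)=1$ for all $a\in S_\phi$. Thus $\kappa[F^\times:C]\geq|X|$, which proves the claim.

Now apply \eqref{eq Fubini} to $f(g)=|(\tpi(g)v,v)|^2$, where $v$ is a unit vector of $\pi$. The inner integral equals $d_\psi(\pi)^{-1}$ if $g_c$ fixes $\pi$, and vanishes otherwise. The set of such $c$ has measure $2/|X|$. By Theorem \ref{theo main},
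\[
d_\psi(\tpi)=\frac{|X|}2\,d_\psi(\pi)=\frac{|\gamma(0,\Ad\circ\tphi,\psi)|}{2|S_{\tphi}|}.
\]

(ii) The group $\mathrm{GSpin}(V)$ is a central extension of $\SO(V)$ by its maximal central split torus $\mathbb G_m$, on which the spinor norm is $z\mapsto z^2$. When $p=2$, squaring is a closed embedding of $F^\times$ into itself, so every unitary character of $F^\times$ is a square. Hence every square-integrable representation of $\mathrm{GSpin}(V)$ has a twist that factors through $\SO(V)$. Both sides of Conjecture \ref{conj} are invariant under twisting. For a representation that factors through $\SO(V)$, they agree with the two sides for $\SO(V)$, by (L1) and the description of the denominator given after the conjecture. We conclude by Theorem \ref{theo main}.
\end{proof}

\appendix

\section{A uniform Cartan decomposition}

We prove Lemma \ref{lem Cartan}. Let $\bK$ be the preimage of $K^0$ in $\cG(R)$. Let $\bL^+\subset\bL\subset\cG(\bF)$ be the ultrapowers of $\Lambda^+\subset\Lambda$. By \L o\'s's theorem, we have to show that $\cG(\bF)=\bK\bL^+\bK$.

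\medskip
\noindent\emph{Step 1: $\cG(\bF)=\cG(R)\bL\cG(R)$.}
For $\GL_n$ this is the theorem of elementary divisors over the valuation ring $R_E$. That case includes the split group $\SO_2$. For the other groups $G(V)$ we argue by induction on $\dim V$.

Let $g\in\cG(\bF)$. If $g\cV\subset\cV$, then $g\in\cG(R)$, because $\det g$ is a unit. Otherwise there is $c\in\mathfrak m$ such that $u=cg$ preserves $\cV$ and has nonzero reduction $\bar u$. Since $u$ multiplies the form by $c^2$, every vector in the image of $\bar u$ is singular. So $r\geq1$, and we let $(x,y)$ be the standard basis of the first hyperbolic plane.

The space $V$ is spanned by its singular vectors, and $G$ permutes the nonzero ones transitively by Witt's theorem. After multiplying $g$ on both sides by elements of $\cG(R)$, we may therefore assume that $\bar ux=x$. The vectors $x'=ux$ and $y'=cg^{-1}y$ are singular, and $\langle x',y\rangle=\langle x,y'\rangle$ is a unit.

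We have $x'\in\cV$, and we check that $y'\in\cV$. For all $v\in\cV$, the number $\langle v,y'\rangle=\langle uv,y\rangle$ is integral. This suffices when the sesquilinear form is perfect. In the remaining case $p=2$ and $\cV=\cV'\perp Rz$, with $\cV'$ perfect and $Q(z)$ a unit. The component of $y'$ along $\cV'$ is then integral, and the equation $Q(y')=0$ forces the other component to be integral too.

It follows that there are Eichler transformations $n,n'\in\cG(R)$, fixing $x$ and $y$ respectively, with $ny\in R_E^\times y'$ and $n'x\in R_E^\times x'$. The element $n'^{-1}gn$ preserves the lines spanned by $x$ and by $y$. It therefore lies in the Levi subgroup $\GL_1\times G(\mathbb H^{r-1}\perp\cV_0)$, to which the induction hypothesis applies.

\medskip
\noindent\emph{Step 2.}
The case $r=0$ of Step 1 gives $M_0(\bF)=\bL\cdot(\bK\cap M_0(\bF))$. The Weyl group has representatives in $K^0$. They lift to elements of $\bK$ that normalize the maximal split torus, since its normalizer is smooth. Hence $\bK\bL\bK=\bK\bL^+\bK$. By Step 1, it suffices to prove that $\cG(R)a\cG(R)\subset\bK\bL\bK$ for $a\in\bL^+$.

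Let $P=MU$ be the standard parabolic subgroup such that the simple roots of $M$ are those whose pairing with $a$ is bounded along the ultrafilter. Then $a=a_1a_2$, where $a_1\in\bL$ is central in $M$ and $a_2\in\Lambda$. Let $\mathbf N$ be the kernel of the reduction map. It is normal in $\cG(R)$ and contained in $\bK$. By the choice of $P$, it contains $aU(R)a^{-1}$ and $a^{-1}\overline U(R)a$. Hence $\overline U(R)\,a\,U(R)\subset\mathbf Na\mathbf N$.

The Iwasawa decomposition of $G$ gives $\cG(R)=\bK M(R)\overline U(R)=U(R)M(R)\bK$. Therefore
\[
\cG(R)\,a\,\cG(R)\subset\bK M(R)\,a\,M(R)\bK=\bK\,a_1M(R)\,\bK.
\]
The Cartan decomposition of $M$ over $F$ gives $M(R)=(\bK\cap M(R))\,\Lambda\,(\bK\cap M(R))$. As $a_1$ is central in $M$, the last set is contained in $\bK\bL\bK$. \qed

\end{document}
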